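\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\yy}{\mathbf y}
\newcommand{\MM}{\overline m}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newenvironment{abc}{\begin{enumerate}[{\rm (a)}]}{\end{enumerate}}

\title[A minimax problem on spheres and manifolds]{The minimax problem for long range kernels on spheres and manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On the circle, equidistant nodes maximize the minimum of a sum of translates of an even convex kernel. In higher dimensions the extremal nodes are almost never known, and one asks for the asymptotics of the extremal value, the Chebyshev (or polarization) constant. For the Riesz kernel $|x-y|^{-s}$ in dimension $d$, the constant that measures the quality of the node system was known to exist for $s>d$. We prove that it exists in the whole long range case $0<s<d$, where it appears in the second term. This holds on every sphere, and on every closed manifold with positive equilibrium density, also with an external field. The constant is universal: it is the value of the periodic problem in $\RR^d$. Extremal systems equioscillate asymptotically. We also prove the corresponding limit theorem for products of distances on $S^2$, and deduce an asymptotic formula for the linear polarization constants of $\CC^2$.

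MSC2020 Primary: 31C20. Secondary: 49J35, 41A60, 52A40.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a kernel on a compact set $A$. The $N$th \emph{Chebyshev constant}, or \emph{polarization}, of $A$ is
\[
P_N(A):=\sup_{y_1,\dots,y_N\in A}\ \inf_{x\in A}\ \sum_{j=1}^Nk(x,y_j).
\]
After a change of sign this is a minimax problem for a sum of translates. On the circle its solution was conjectured by Ambrus, Ball and Erd\'elyi \cite{ABE} and found in \cite{HKS}.

\begin{thm}[Hardin, Kendall, Saff]\label{thm:HKS}
If $A=\RR/\ZZ$ and $k(x,y)=f(x-y)$, where $f$ is even and is convex on $(0,1)$, then $P_N(A)$ is attained at $N$ equidistant nodes.
\end{thm}

Farkas, Nagy and R\'ev\'esz \cite{FNR} allowed different kernels and, following Fenton \cite{Fenton}, an external field. They showed that the feature which survives is \emph{equioscillation}: at the global optimum the extreme values on the arcs between the nodes are all equal. These arguments depend on the cyclic order of the nodes.

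The problem of \cite{ABE} has two natural extensions to higher dimensions. One of them, the strong polarization conjecture, was recently proved by Mart\'inez and Ortega-Moreno \cite{MO}. The other asks for $P_N(A)$ when $A$ is a sphere, or another $d$-dimensional manifold, and $k(x,y)=|x-y|^{-s}$; see \cite{ES} and \cite[Chapter 14]{BHS}. Exact solutions are then available only for a few special $N$. For short range kernels the asymptotic problem was solved in \cite{BHRS}.

\begin{thm}[Borodachov, Hardin, Reznikov, Saff]\label{thm:BHRS}
For $s>d$ there is $\sigma_{s,d}\in(0,\infty)$ such that
$P_N(A)\sim\sigma_{s,d}\vol(A)^{-s/d}N^{s/d}$ for every compact $d$-dimensional $C^1$ submanifold $A\subset\RR^p$.
\end{thm}

The long range case $0<s<d$ contains the Coulomb kernel on $S^2$, and it is of a different nature. On the sphere, for instance, $P_N\sim WN$, where $W$ is the equilibrium energy \cite{Oht}. This first term is attained by every uniformly distributed sequence of node systems, so it does not distinguish good systems from poor ones. The geometry of the nodes is seen in the difference $WN-P_N$. Estimates of order $N^{s/d}$ for this difference on spheres go back to Wagner \cite{W90,W92}; see \cite{BKMS} for recent results. To my knowledge, it was not known for any sphere of dimension $d\ge2$ and any $0<s<d$ whether the normalized difference converges. We prove that it does.

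For a periodic system $Y\subset\RR^d$ with one point per unit volume, let $\zeta_Y(z)$ be the sum $\sum_{w\in Y}|z-w|^{-s}$, analytically continued in $s$. Equivalently, $\zeta_Y$ is the periodic potential, of mean zero, of the points of $Y$ in a uniform negative background. The following is the main result. A more general form, with an external field, is Theorem \ref{thm:general}.

\begin{thm}\label{thm:main}
Let $0<s<d$, and let $A\subset\RR^p$ be a closed connected smooth $d$-dimensional submanifold. Suppose that the equilibrium measure of $A$ for the kernel $|x-y|^{-s}$ has a smooth positive density $\rho_0$, and let $W$ be its energy. Then the following hold.
\begin{abc}
\item As $N\to\infty$,
\[
P_N(A)=WN-c_{s,d}\Bigl(\int_A\rho_0^{1+s/d}\Bigr)N^{s/d}+o(N^{s/d}).
\]
In particular, $P_N(S^d)=WN-c_{s,d}\vol(S^d)^{-s/d}N^{s/d}+o(N^{s/d})$.
\item The constant $c_{s,d}\in(0,\infty)$ does not depend on $A$, and
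\[
c_{s,d}=-\sup_Y\ \min_{z\in\RR^d}\zeta_Y(z),
\]
where $Y$ runs over the periodic systems of density one.
\item Extremal systems equioscillate asymptotically. That is, for each $\varepsilon>0$ there is $R$ such that, for large $N$ and for all $x$ outside a set of volume at most $\varepsilon$, the minimum of the potential of an extremal system over the ball $B(x,RN^{-1/d})$ is at most $P_N(A)+\varepsilon N^{s/d}$.
\end{abc}
\end{thm}

The logarithmic kernel on $S^2$ leads to the Chebyshev problem for products of distances,
\[
T_N:=\min_{y_1,\dots,y_N\in S^2}\ \max_{x\in S^2}\ \prod_{j=1}^N|x-y_j|.
\]
Wagner \cite{W89} showed that $T_N$ is of order $(2/\sqrt e)^N$. Anagnostopoulos and R\'ev\'esz \cite{AR} used this to find the order of the linear polarization constants of $\CC^2$. Here too the limit exists.

\begin{thm}\label{thm:log}
The limit $C_0:=\lim_{N\to\infty}T_N(\sqrt e/2)^N$ exists, and
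\[
1.286\ldots=\exp\Bigl(\frac{5\pi}{36\sqrt3}\Bigr)\le C_0\le 3^{1/4}=1.316\ldots.
\]
\end{thm}

We do not evaluate $c_{s,d}$ for $d\ge2$, nor $C_0$. One expects the hexagonal lattice to be extremal in the plane, which would give $C_0=3^{1/4}$. Among lattices this is a theorem of B\'etermin, Faulhuber and Steinerberger \cite{BFS}. Theorem \ref{thm:main} shows that, for Riesz kernels, the question on the sphere is equivalent to the question for periodic planar systems.

For the minimal \emph{energy}, second terms were obtained in \cite{SS,PS,BS,CP}. From Sandier and Serfaty \cite{SS} we borrow the idea of describing the blown up node system by a stationary random field. Their way back to finite systems does not suffice here. An energy is an average and tolerates a small proportion of defects, whereas one defect spoils a minimum. Moreover, the limiting potential is only known to be integrable, and every repair has an effect at large distances. We handle this by setting aside a small proportion $\tau$ of the nodes. The other nodes are arranged so that only the short range part of their potential is right. The reserved nodes then correct the whole long range part, at a cost of order $(\tau N)^{s/d}$.

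Section \ref{sec:setting} fixes the setting, and Section \ref{sec:disc} contains the discretization lemma used for the reserved nodes. The lower estimate of the minimax value is proved in Section \ref{sec:stat}, and the upper estimate in Sections \ref{sec:periodic} and \ref{sec:transfer}. Theorem \ref{thm:main} follows in Section \ref{sec:proof}. Theorem \ref{thm:log} is proved in Section \ref{sec:log} by a separate, complex analytic argument.

\section{The setting of the problem}\label{sec:setting}

In this section we describe the kernels and collect the analytic facts that we need. Until the end of Section \ref{sec:proof} we assume $0<s<d$ and write $\beta:=d-s$. We denote by $A$ a closed connected smooth Riemannian manifold of dimension $d$. Densities are taken with respect to its volume and are identified with measures. For a kernel $k$ we write $K\nu(x):=\int k(x,y)\,d\nu(y)$.

\begin{definition}
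A symmetric kernel $k$ on $A$ is of \emph{Riesz type} if the following hold.
\begin{abc}
\item It is smooth off the diagonal. Near the diagonal $k=q^{-s/2}+k_0$, where $q$ and $k_0$ are smooth and $q=\dist^2+O(\dist^3)$.
\item The operator $K$ is injective on $C^\infty(A)$.
\item There is a smooth positive probability density $\rho_0$ such that $K\rho_0$ is a constant $W$.
\end{abc}
\end{definition}

\begin{example}\label{ex:kernels}
On a submanifold of $\RR^p$ the kernel $|x-y|^{-s}$ satisfies (a). It satisfies (b) because it is strictly positive definite. Condition (c) holds for spheres and for products of circles, by symmetry. By Hopf's lemma it also holds for the Newtonian kernel on every closed connected hypersurface in $\RR^{d+1}$, $d\ge2$. Another example is $k(x,y)=1+\zeta_{\ZZ^d}(x-y)$ on $\RR^d/\ZZ^d$, with $\rho_0=W=1$.
\end{example}

Fix a kernel of Riesz type and a smooth positive probability density $\rho$. For a node system $\yy=(y_1,\dots,y_N)\in A^N$, repetitions being allowed, put
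\[
F(\yy,x):=NK\rho(x)-\sum_{j=1}^Nk(x,y_j),\qquad
\MM(\yy):=\sup_{x\in A}F(\yy,x),\qquad M_N:=\inf_{\yy\in A^N}\MM(\yy).
\]
The term $NK\rho$ is the external field. If $\rho=\rho_0$, then $M_N=WN-P_N(A)$. By (c),
\begin{equation}\label{eq:mean}
\int_AF(\yy,x)\rho_0(x)\,dx=0 .
\end{equation}
We abbreviate $I:=\int_A\rho^{s/d}\rho_0$. The letter $C$ denotes positive constants that depend only on $d,s,A,k,\rho$, unless stated otherwise.

Let $g(z):=|z|^{-s}$ on $\RR^d$. Its Fourier transform is $\kappa|\xi|^{-\beta}$ with some $\kappa>0$, so convolution with $g$ is inverted by $J_0:=\kappa^{-1}(-\Delta)^{\beta/2}$. On $\RR^d$ and on $A$ we use the norms
\[
\|f\|_r:=\sum_{j=0}^{d+1}r^j\sup|\nabla^jf| .
\]
If $\phi$ is smooth and supported in $B(z_0,2\sqrt d\,L)$, then $\int J_0\phi=0$ and
\begin{equation}\label{eq:J0}
|J_0\phi(z)|\le CL^{-\beta}\|\phi\|_L\,(1+|z-z_0|/L)^{-d-\beta}.
\end{equation}

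\begin{lemma}\label{lem:J}
The operator $K$ is a bijection of $C^\infty(A)$. Its inverse $J$ is symmetric, satisfies $J1=\rho_0/W$, and has the following properties.
\begin{abc}
\item $\sup|Jf|\le Cr^{-\beta}\|f\|_r$ for $0<r\le1$.
\item Let $\phi\in C_c^\infty(\RR^d)$, let $e:\RR^d\to T_xA$ be an orthonormal frame, and for small $t$ define $\phi_t(\exp_x(tez)):=\phi(z)$, with $\phi_t=0$ elsewhere. Then
\[
t^\beta|J\phi_t(y)|\le C_\phi\,(1+\dist(x,y)/t)^{-d-\beta}.
\]
As $t\to0$, we have $t^\beta J\phi_t(\exp_x(tez))\to J_0\phi(z)$, locally uniformly in $z$ and uniformly in $(x,e)$.
\end{abc}
\end{lemma}
\begin{proof}
We use standard facts on pseudodifferential operators; see \cite[Chapter VI]{Stein} and \cite[Chapter I]{Shubin}. In local coordinates the derivatives of $k(x,x+z)$ of order $j$ in $z$ are $O(|z|^{-s-j})$, and the same is true after any differentiation in $x$. So $K$ has a symbol of order $-\beta$, equal to $\kappa|\xi|^{-\beta}$ up to terms of lower order. Being elliptic, symmetric and injective, $K$ is invertible. Its inverse has order $\beta$ and principal symbol $\kappa^{-1}|\xi|^\beta$.

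Decompose $f$ into dyadic frequency pieces in local charts. The piece of frequency $2^j$, $j\ge0$, contributes at most $C2^{j\beta}\min\{1,(2^jr)^{-d-1}\}\|f\|_r$ to $Jf$, and summation gives (a). The bound in (b) follows from (a) and from the bound $C\dist^{-d-\beta}$ for the kernel of $J$ off the diagonal. The limit follows by rescaling the symbol in normal coordinates.
\end{proof}

Finally, put $m:=4d+1$. Fix a radial function $\eta\in C_c^\infty(B(0,1))$ with $\int\eta=1$ whose moments of orders $1,\dots,m-1$ vanish. Let $\eta_r:=r^{-d}\eta(\cdot/r)$, and call
\[
g_r:=g-g*\eta_r
\]
the \emph{short range part} of $g$. By Taylor's formula and the positivity of $g$,
\begin{equation}\label{eq:gr}
|g_r(z)|\le Cr^m|z|^{-s-m}\quad(|z|\ge2r),\qquad
g_r(z)\ge-Cr^{-s}(1+|z|/r)^{-s-m}\quad(z\in\RR^d).
\end{equation}
Since $m>\beta$, the Fourier transform of $g_r$ vanishes at the origin, so $\int g_r=0$.

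\section{Discretization of densities}\label{sec:disc}

Here we show that a density of integer mass $n$, comparable to $n\rho$, can be replaced by $n$ nodes with a loss of order $n^{s/d}$ in the potential. The first lemma is a uniform version of the existence of equal weight quadratures, cf.\ \cite{SZ}.

\begin{lemma}\label{lem:quad}
For every $a\in(0,1)$ there is $n_0$ with the following property. Let $\nu$ be a positive measure on the closed unit ball of $\RR^d$, with integer mass $n\ge n_0$, such that $\nu\ge an\,dz$ on $B(0,a)$. Then there are $n$ points in the closed unit ball whose counting measure has the same moments of order less than $m$ as $\nu$.
\end{lemma}
\begin{proof}
Let $\pi(z)\in\RR^D$ be the vector of all monomials of degrees $1,\dots,m-1$, considered on the closed unit ball. Let $\mathcal C$ be the convex hull of its values. The partial derivatives of $\pi$ at interior points span $\RR^D$. Hence $(z_1,\dots,z_D)\mapsto\sum\pi(z_i)$ is a submersion at some point, and the sums of $D$ values of $\pi$ cover a ball $B(v,\theta)$. For every $l\ge1$, the sums of $lD$ values then cover $B(lv,l\theta)$.

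By Carath\'eodory's theorem and rounding of the coefficients, every point of $n'\mathcal C$, where $n'$ is a positive integer, is within a distance $C_D$ of a sum of $n'$ values of $\pi$. Here $C_D$ does not depend on $n'$. Fix $l>C_D/\theta$.

The mean of $\pi$ over $B(0,a)$ is an interior point of $\mathcal C$. So the distance from $n^{-1}\int\pi\,d\nu$ to the complement of $\mathcal C$ is bounded below in terms of $a$. For large $n$ it follows that $\int\pi\,d\nu-lv\in(n-lD)\mathcal C$. Approximate this vector by a sum of $n-lD$ values of $\pi$, and absorb the error in the remaining $lD$ values.
\end{proof}

\begin{lemma}\label{lem:round}
Let $n$ be a sufficiently large integer, and let $\sigma$ be a density of mass $n$ with $n\rho/3\le\sigma\le3n\rho$. Then there are $y_1,\dots,y_n\in A$ such that
\[
\sum_{j=1}^nk(x,y_j)\ge K\sigma(x)-Cn^{s/d}\qquad(x\in A).
\]
\end{lemma}
\begin{proof}
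Let $u:=\Lambda n^{-1/d}$, with a large constant $\Lambda$. Consider the Voronoi cells $P$ of a maximal $u$-separated subset of $A$. The cell with centre $p$ lies between $B(p,u/2)$ and $\overline B(p,u)$, and its $\sigma$-mass is comparable to $\Lambda^d$. The adjacency graph of the cells is connected and has bounded degree.

Choose a rooted spanning tree of this graph and proceed from the leaves to the root. Each cell $P$ passes to its parent a multiple of $\sigma|_P$ of mass less than one. This multiple is chosen so that the mass kept by $P$, including what it has received, is an integer. The root is then left with an integer mass as well. We obtain $\sigma=\sum_P\nu_P$, where $\nu_P\ge\frac12\sigma|_P$ is supported in $\overline B(p,3u)$ and has an integer mass $n_P$ comparable to $\Lambda^d$.

In normal coordinates at $p$, rescaled by $3u$, Lemma \ref{lem:quad} applies with $a$ independent of $\Lambda$. Fix $\Lambda$ so large that $n_P\ge n_0$, and replace each $\nu_P$ by the resulting $n_P$ nodes. If $\dist(x,p)\ge6u$, Taylor's formula shows that this changes the potential at $x$ by at most $Cu^m\dist(x,p)^{-s-m}$. These errors add up to at most $Cu^{-s}$. There are only boundedly many other cells. For each of them $K\nu_P(x)\le Cnu^\beta$, while the potential of the nodes is at least $-C$. Both $u^{-s}$ and $nu^\beta$ are of order $n^{s/d}$.
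\end{proof}

\section{Stationary systems and the lower estimate}\label{sec:stat}

We now introduce the limiting problem. Its unknown $U$ is the limit of the rescaled nonnegative functions $\MM(\yy)-F(\yy,\cdot)$.

\begin{definition}
A \emph{stationary system} is a random pair $(\mu,U)$ of locally finite positive measures on $\RR^d$, with a translation invariant law, such that:
\begin{abc}
\item $\mu$ is a sum of unit point masses;
\item the intensity $\langle U\rangle:=\EE\,U([0,1)^d)$ is finite;
\item almost surely, for all $\phi\in C_c^\infty(\RR^d)$,
\begin{equation}\label{eq:stat}
\int\phi\,d\mu-\int\phi\,dz=\int J_0\phi\,dU .
\end{equation}
\end{abc}
We define $c_{s,d}$ as the infimum of $\langle U\rangle$ over all stationary systems.
\end{definition}

Taking expectations in \eqref{eq:stat} shows that $\mu$ has intensity one. In particular, $(1+|z|)^{-d-\beta}$ is almost surely integrable with respect to both $\mu$ and $U$.

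\begin{lemma}\label{lem:c}
We have $0<c_{s,d}\le-\min\zeta_Y<\infty$ for every periodic system $Y$ of density one.
\end{lemma}
\begin{proof}
Shift the pair $(\sum_{w\in Y}\delta_w,\ \zeta_Y-\min\zeta_Y)$ by a uniformly distributed element of a period cell. This gives a stationary system with $\langle U\rangle=-\min\zeta_Y$.

For the lower bound, take a nonzero test function $\phi\ge0$ whose support has volume at most $1/2$. In any stationary system, $\mu$ has no point in this support with probability at least $1/2$. So \eqref{eq:stat} gives $\frac12\int\phi\le\langle U\rangle\int|J_0\phi|$.
\end{proof}

Let $\yy_N\in A^N$ be node systems with counting measures $\mu_N$, and let
\[
U_N:=\MM(\yy_N)-F(\yy_N,\cdot)\ge0 .
\]
Choose $x\in A$ at random with density $\rho^{s/d}\rho_0/I$, and choose a uniformly distributed orthonormal frame $e$ at $x$. Put $t=t(x):=(N\rho(x))^{-1/d}$ and $\Phi(z):=\exp_x(tez)$. The \emph{blow-up} $(\tilde\mu_N,\tilde U_N)$ consists of the counting measure of the $\Phi$-preimages of the nodes and of the measure $t^sU_N(\Phi(z))\,dz$. Both are restricted to the ball on which $t|z|$ is less than half the injectivity radius.

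\begin{prp}\label{prp:lower}
Suppose that $N^{-s/d}\MM(\yy_N)\to\lambda<\infty$ along a sequence of integers $N$. Then a subsequence of the blow-ups converges in law, for the vague topology, to a stationary system with $\langle U\rangle\le\lambda/I$. Consequently,
\[
\liminf_{N\to\infty}N^{-s/d}M_N\ge c_{s,d}I .
\]
\end{prp}
\begin{proof}
By \eqref{eq:mean} we have $\int U_N\rho_0=\MM(\yy_N)$. Therefore
\[
\EE\,[t^sU_N(x)]=N^{-s/d}\MM(\yy_N)/I\to\lambda/I .
\]
For $v\in\RR^d$, consider the map of the frame bundle that sends $(x,e)$ to the point $\Phi(v)$ with the parallel translate of $e$. It tends to the identity in $C^1$, locally uniformly in $v$. So it changes the law of $(x,e)$ by a factor $1+o(1)$. It follows that $\EE\,\tilde U_N(B)\to(\lambda/I)\vol(B)$ for every ball $B\subset\RR^d$. Also $\EE\,\tilde\mu_N(B)$ is bounded. Thus the laws are tight.

Let $(\mu,U)$ be the limit of a subsequence. The measure $\mu$ is integer valued, since this is a closed condition. The chart belonging to the shifted frame differs from $z\mapsto\Phi(z+v)$ by a map that tends to the identity in $C^1$ on bounded sets. Hence the limit law is translation invariant, and $\langle U\rangle\le\lambda/I$ by Fatou's lemma.

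It remains to check \eqref{eq:stat}. We have $K(\mu_N-N\rho)=U_N-\MM(\yy_N)$. In the notation of Lemma \ref{lem:J} this gives
\[
\int\phi_t\,d(\mu_N-N\rho)=\int U_N\,J\phi_t-\frac{\MM(\yy_N)}W\int\phi_t\rho_0 .
\]
The left side is $\int\phi\,d\tilde\mu_N-\int\phi\,dz+o(1)$, and the last term is $O(N^{s/d-1})$. By Lemma \ref{lem:J}(b) and Fubini's theorem, the part of $\int U_N|J\phi_t|$ over $\{\dist(x,\cdot)>Rt\}$ has expectation at most
\[
C_\phi R^{-\beta}N^{-s/d}\int U_N=O(R^{-\beta}).
\]
On the remaining part we use the convergence in Lemma \ref{lem:J}(b), together with $t^d=t^st^\beta$. Let $\chi_R$ be a continuous cutoff between the balls of radii $R$ and $2R$. We obtain
\[
\limsup_{N\to\infty}\ \EE\,\Bigl|\int\phi\,d\tilde\mu_N-\int\phi\,dz-\int\chi_RJ_0\phi\,d\tilde U_N\Bigr|=O(R^{-\beta}).
\]
The expression under the expectation is vaguely continuous, so the same bound holds for $(\mu,U)$. Letting $R\to\infty$ proves \eqref{eq:stat} almost surely for each $\phi$. A countable dense family of test functions and \eqref{eq:J0} finish the proof.
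\end{proof}

\section{Periodic models}\label{sec:periodic}

In this section we pass from a stationary system to a periodic one. We control only the short range part of the potential, and we allow its lower bound to vary slowly. This freedom makes it possible to discard the regions where $U$ is large. All cubes below are half open.

\begin{lemma}\label{lem:short}
For a stationary system and $r>0$, almost surely $g_r*\mu+\eta_r*U\ge0$ everywhere on $\RR^d$.
\end{lemma}
\begin{proof}
For $\psi\in C_c^\infty(\RR^d)$ the function $\phi:=g_r*\psi$ and all its derivatives are $O(|z|^{-s-m})$ at infinity. Since $s+m>d+\beta$, a partition of unity and \eqref{eq:J0} show that \eqref{eq:stat} is valid for this $\phi$. Moreover, $\int\phi=0$ and $J_0\phi=\psi-\eta_r*\psi$. Thus $g_r*\mu+\eta_r*U=U\ge0$ as distributions. The left side is a continuous function with values in $(-\infty,\infty]$, so the inequality holds at every point.
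\end{proof}

\begin{prp}\label{prp:model}
For every integer $T\ge4$ there are an integer $\ell\ge T$, a periodic system $Y\subset\RR^d$ and a smooth periodic function $h=h_1+h_2$ such that, with $r:=T\ell$ and $L:=T^2\ell$, the following hold.
\begin{abc}
\item Each cube of the grid $\ell\ZZ^d$ contains between $(1-1/T)\ell^d$ and $(1+1/T)\ell^d$ points of $Y$.
\item $\sum_{w\in Y}g_r(z-w)\ge-h(z)$ for all $z\in\RR^d$.
\item $\|h_1\|_r\le T^{-1}r^\beta$ and $\|h_2\|_L\le CT^{-\beta}L^\beta$.
\item The mean value of $h$ is at most $c_{s,d}+1/T$.
\end{abc}
\end{prp}
\begin{proof}
Fix a stationary system with $\langle U\rangle\le c_{s,d}+1/(2T)$. We shall choose first $\varepsilon=\varepsilon(T)\le1$, then $\ell$, and then an integer $n$.

\medskip\noindent\emph{Step 1: good cubes.} Put
\[
\bar U(z):=L^{-d}\int(1+|z-w|/L)^{-d-\beta}\,dU(w).
\]
A cube $Q$ of the grid $L\ZZ^d$, with centre $z_Q$, is called \emph{good} if $\bar U(z_Q)\le\varepsilon L^\beta$. By \eqref{eq:J0} and \eqref{eq:stat},
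\begin{equation}\label{eq:discrep}
\Bigl|\int\phi\,d\mu-\int\phi\,dz\Bigr|\le CL^{d-\beta}\|\phi\|_L\,\bar U(z_Q)
\end{equation}
for smooth $\phi$ supported in $B(z_Q,2\sqrt d\,L)$.

Let $Q$ be good, and enclose the indicator of an $\ell$-cube in $Q$ between two smooth functions whose integrals differ by at most $\ell^d/(2T)$. Their norms $\|\cdot\|_L$ can be bounded in terms of $T$. So, if $\varepsilon$ is small, $\mu$ satisfies (a) in all good cubes. Moreover, for $z$ in a good cube we have $U(B(z,r))\le C\varepsilon L^{d+\beta}$, whence
\begin{equation}\label{eq:smoothU}
\sum_{j=0}^{d+1}r^j|\nabla^j(\eta_r*U)(z)|\le C\varepsilon T^{d+\beta}r^\beta .
\end{equation}
Finally, $\bar U(z')\le\bar U(z)(1+|z-z'|/L)^{d+\beta}$. Thus \eqref{eq:discrep} gives, for $z$ in a good cube and every grid cube $Q'$,
\begin{equation}\label{eq:growth}
\mu(Q')\le CL^d(1+|z-z_{Q'}|/L)^{d+\beta}.
\end{equation}

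The variables $\bar U(0)$, $L\ge1$, are bounded by a constant times convex combinations of translates of $U([0,1)^d)$. Hence they are uniformly integrable, and
\begin{equation}\label{eq:rare}
L^\beta\,\PP\bigl(\bar U(0)>\varepsilon L^\beta\bigr)\le\varepsilon^{-1}\EE\bigl[\bar U(0);\ \bar U(0)>\varepsilon L^\beta\bigr]\to0\qquad(L\to\infty).
\end{equation}

\medskip\noindent\emph{Step 2: construction.} Let $\Omega:=[0,nL)^d$. In $\Omega$, keep the points of $\mu$ in the good cubes and take the points of $\ZZ^d$ in the other cubes. Extend this system with period $nL$ to obtain $Y$, and denote its counting measure by $\mu_Y$. Then (a) holds.

Let $\mathcal B$ consist of those $L$-cubes of $\Omega$ which are not good or touch $\partial\Omega$, together with their periodic translates. Let $\vartheta$ be the proportion of the cubes of $\Omega$ that belong to $\mathcal B$. Write $\delta(z)$ for the distance from $z$ to $\bigcup\mathcal B$, and set
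\[
G(z):=\sum_{Q\in\mathcal B}\bigl(1+|z-z_Q|^2/L^2\bigr)^{-(d+1)/2}.
\]
Then $\|G\|_L\le C$, the mean of $G$ is at most $C\vartheta$, and $G\ge C^{-1}(1+\delta/L)^{-d-1}$.

Choose a smooth $\chi:\RR^d\to[0,1]$, supported in $\Omega$ and with $\|\chi\|_L\le C$, such that in $\Omega$ it vanishes where $\delta\le L/2$ and equals one where $\delta\ge L$. Let $h_1$ be the periodic extension of $\chi\cdot(\eta_r*U)$, and let $h_2:=C_1r^\beta G$ with a large constant $C_1$. If $\varepsilon$ is small, (c) follows from \eqref{eq:smoothU}.

\medskip\noindent\emph{Step 3: proof of} (b). Let $z\in\Omega$. By (a) and \eqref{eq:gr} we always have $g_r*\mu_Y(z)\ge-Cr^\beta$. Since $|h_1|\le r^\beta$, this proves (b) when $\delta(z)<L$.

If $\delta(z)\ge L$, then $z$ lies in a good cube and $\mu_Y=\mu$ on $B(z,\delta(z))$. Both measures satisfy \eqref{eq:growth}. Therefore, by \eqref{eq:gr} and the choice $m=4d+1$,
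\[
|g_r*(\mu-\mu_Y)(z)|\le CL^\beta T^{-m}\Bigl(\frac{\delta(z)}L\Bigr)^{2d+\beta-s-m}\le Cr^\beta G(z).
\]
Now (b) follows from Lemma \ref{lem:short}, because $h_1(z)=\eta_r*U(z)$.

\medskip\noindent\emph{Step 4: proof of} (d). We have $\int_\Omega h_1=\int\eta_r*\chi\,dU$. The function $\eta_r*\chi$ is bounded by $C$ and supported in $\Omega$. It takes only the values $0$ and $1$ outside the set $\{L/2-r\le\delta\le L+r\}$. In $\Omega$ this set is covered by at most $C\vartheta n^d$ good cubes, each of $U$-mass at most $CL^{d+\beta}$. So the mean of $h$ is at most $U(\Omega)/\vol(\Omega)+CL^\beta\vartheta$. The expectation of this bound is at most
\[
\langle U\rangle+CL^\beta\Bigl(\PP\bigl(\bar U(0)>\varepsilon L^\beta\bigr)+\frac{2d}n\Bigr).
\]
By \eqref{eq:rare} this is less than $c_{s,d}+1/T$ if first $\ell$ and then $n$ are large. Some realization therefore satisfies (d).
\end{proof}

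\section{Transference to the manifold}\label{sec:transfer}

We place a periodic model on $A$, at a slightly reduced density, and use the remaining nodes to correct its potential.

\begin{prp}\label{prp:upper}
We have $\limsup_{N\to\infty}N^{-s/d}M_N\le c_{s,d}I$.
\end{prp}
\begin{proof}
The parameters are chosen in the following order: a small $\tau\in(0,1/2)$; a large $T$, together with a model from Proposition \ref{prp:model}; a small $\varepsilon>0$; a small $\theta\le1/T$. Finally, $N\to\infty$. The constants $C$ depend on none of these. Put $N':=(1-\tau)N$ and, in this proof, $t(x):=(N'\rho(x))^{-1/d}$.

\medskip\noindent\emph{Step 1: the main nodes.} Choose finitely many disjoint closed geodesic balls $B_i$, with centres $a_i$ and radii at most $\theta$, which cover $A$ up to a set of volume at most $\theta$. Let $t_i:=t(a_i)$, choose frames $e_i$, and put $\Phi_i(z):=\exp_{a_i}(t_ie_iz)$. For each $\ell$-cube $Q$ contained in the ball $\Phi_i^{-1}(B_i)$, take the points of $\Phi_i(Y\cap Q)$ as nodes. Let $E$ be the union of these sets $\Phi_i(Q)$.

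Next take the Voronoi cells $P$ of a maximal $\ell N^{-1/d}$-separated subset of $A$. At the centre of each $P$ place $\lfloor N'\int_{P\setminus E}\rho\rfloor$ nodes. Let $\mu$ be the counting measure of all nodes chosen so far.

The sets $\Phi_i(Q)$ and $P\setminus E$ partition $A$. Each of them has $N'\rho$-mass at most $C\ell^d$ and lies, together with the nodes assigned to it, in a set of diameter at most $C\ell N^{-1/d}$. The number of these nodes differs from the mass by at most $C\ell^d/T$.

\medskip\noindent\emph{Step 2: the long range part.} Let $S\delta_y$ be the image of the signed measure $\eta_{rt(y)}(z)\,dz$ on $T_yA$ under $\exp_y$, and extend $S$ linearly to measures. The operator $S$ preserves total mass. The density $S(x,y)$ of $S\delta_y$ vanishes for $\dist(x,y)\ge CrN^{-1/d}$, and
\[
|S(x,y)|\le CNr^{-d},\qquad|\nabla_yS(x,y)|\le CN^{1+1/d}r^{-d-1}.
\]
For a given $x$, at most $CT^d$ sets of the partition contribute to $S(\mu-N'\rho)(x)$. Each contributes at most $CNr^{-d}\ell^d/T$. Hence
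\begin{equation}\label{eq:long}
|S(\mu-N'\rho)|\le CN/T\qquad\text{on }A.
\end{equation}

\medskip\noindent\emph{Step 3: the short range part.} Put
\[
k_N(x,y):=k(x,y)-KS\delta_y(x),\qquad V(x):=\int k_N(x,y)\,d(\mu-N'\rho)(y).
\]
By Taylor's formula, $k_N$ satisfies the estimates \eqref{eq:gr}, with $|z|$ replaced by $\dist(x,y)$ and $r$ by $rt(y)$. Moreover, $t(x)^sk_N(x,\exp_x(t(x)ew))\to g_r(w)$ for $w\ne0$, uniformly in $(x,e)$ and with an integrable majorant. Since $\int g_r=0$, the contribution of $N'\rho$ to $V$ is $o(N^{s/d})$, uniformly on $A$. By Step 1 we obtain
\begin{equation}\label{eq:crude}
V\ge-C_2r^\beta N^{s/d}\qquad\text{on }A,
\end{equation}
with a constant $C_2$. We claim that for small $\theta$ and large $N$ also
\begin{equation}\label{eq:fine}
V(\Phi_i(z))\ge-t_i^{-s}h(z)-\varepsilon N^{s/d}\qquad\text{if }\Phi_i(z)\in(1-\theta)B_i,
\end{equation}
where $(1-\theta)B_i$ is the concentric ball with the radius multiplied by $1-\theta$.

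Fix $R\ge2r$. For large $N$, all points $\Phi_i(w)$ with $w\in Y$ and $|w-z|\le R$ are nodes. All other nodes together contribute at least $-Cr^mR^{\beta-m}$ to $t_i^sV(\Phi_i(z))$. Write
\[
\Sigma:=\sum_{w\in Y,\,|w-z|\le R}g(z-w),\qquad\Sigma':=\sum_{w\in Y,\,|w-z|\le R}g*\eta_r(z-w).
\]
By Proposition \ref{prp:model}(b) and \eqref{eq:gr},
\[
\Sigma\ge\Sigma'-h(z)-Cr^mR^{\beta-m}.
\]
On $B_i$ the chart $\Phi_i$ is a similarity up to a factor $1+O(\theta)$, and $t(\cdot)/t_i=1+O(\theta)$. So the nodes with $|w-z|\le R$ contribute at least
\[
(1-C\theta)\Sigma-\Sigma'-C'\theta-o(1)
\]
to $t_i^sV(\Phi_i(z))$. Here $C'$ depends on $R$ and the model, but not on $\theta$. The functions $\Sigma'$ and $h$ are bounded in the same way. Choosing first $R$ large and then $\theta$ small proves \eqref{eq:fine}.

Take smooth functions $0\le\psi_i\le1$, independent of $N$, supported in $(1-\theta)B_i$ and equal to one on $(1-2\theta)B_i$. Define
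\[
H:=\sum_i\psi_i\,t_i^{-s}\,h\circ\Phi_i^{-1}+N^{s/d}\Bigl(\varepsilon+C_2r^\beta\bigl(1-\sum_i\psi_i\bigr)\Bigr),\qquad\bar H:=\int_AH\rho_0 .
\]
A convex combination of \eqref{eq:crude} and \eqref{eq:fine} gives $V+H\ge0$ on $A$. Since $h$ is periodic, Proposition \ref{prp:model}(d) gives
\begin{equation}\label{eq:Hbar}
\limsup_{N\to\infty}N^{-s/d}\bar H\le(1+C\theta)(c_{s,d}+1/T)I+\varepsilon+Cr^\beta\theta .
\end{equation}

Apply Lemma \ref{lem:J}(a) to the part of $H$ that comes from $h_1$, at scale $rN^{-1/d}$, and to the part that comes from $h_2$, at scale $LN^{-1/d}$. The supports of the $\psi_i$ are disjoint, and the terms in which $\psi_i$ is differentiated are of lower order in $N$. The rest of $H-\bar H$ is $O(N^{s/d})$ in every $C^j$ norm. By Proposition \ref{prp:model}(c) we conclude that
\begin{equation}\label{eq:JH}
|J(H-\bar H)|\le C(T^{-1}+T^{-\beta})N+o(N).
\end{equation}

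\medskip\noindent\emph{Step 4: the reserved nodes.} Consider the density
\[
\sigma:=\tau N\rho-S(\mu-N'\rho)+J(H-\bar H).
\]
Its last term has integral zero, because $J$ is symmetric and $J1=\rho_0/W$. Thus the mass of $\sigma$ is the integer $n:=N-\mu(A)$. Furthermore,
\[
K(\mu+\sigma-N\rho)=V+H-\bar H\ge-\bar H .
\]
If $T$ is large in terms of $\tau$, then \eqref{eq:long} and \eqref{eq:JH} give $\frac12\tau N\rho\le\sigma\le\frac32\tau N\rho$ for large $N$. So Lemma \ref{lem:round} replaces $\sigma$ by $n$ nodes, with a loss of at most $C(\tau N)^{s/d}$. Together with the nodes of $\mu$ they form a system $\yy\in A^N$ such that
\[
\MM(\yy)\le\bar H+C\tau^{s/d}N^{s/d}.
\]
Use \eqref{eq:Hbar}, and let $\theta\to0$, $\varepsilon\to0$, $T\to\infty$ and $\tau\to0$, in this order.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and some consequences}\label{sec:proof}

We now state the main result in the notation of Section \ref{sec:setting}. Theorem \ref{thm:main} is the case $k(x,y)=|x-y|^{-s}$, $\rho=\rho_0$.

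\begin{thm}\label{thm:general}
Let $0<s<d$, let $k$ be a kernel of Riesz type on $A$, and let $\rho$ be a smooth positive probability density.
\begin{abc}
\item $\lim_{N\to\infty}N^{-s/d}M_N=c_{s,d}\int_A\rho^{s/d}\rho_0$.
\item $0<c_{s,d}=-\sup_Y\min\zeta_Y<\infty$, where $Y$ runs over the periodic systems of density one.
\item Suppose that $\MM(\yy_N)=M_N+o(N^{s/d})$. For every $\varepsilon>0$ there is $R$ such that, for large $N$, the inequality
\[
\sup_{B(x,RN^{-1/d})}F(\yy_N,\cdot)\ge M_N-\varepsilon N^{s/d}
\]
holds for all $x$ outside a set of volume at most $\varepsilon$.
\end{abc}
\end{thm}
\begin{proof}
(a) Combine Propositions \ref{prp:lower} and \ref{prp:upper}.

(b) Apply (a) to the torus of Example \ref{ex:kernels} with $\rho=1$. A system $\yy$ of $N$ nodes on this torus, lifted to $\RR^d$ and dilated by $N^{1/d}$, is a periodic system $Y$ of density one, and $-\min\zeta_Y=N^{-s/d}\MM(\yy)$. So $c_{s,d}\ge-\sup_Y\min\zeta_Y$. The other inequalities are in Lemma \ref{lem:c}.

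(c) Suppose that the assertion fails for some $\varepsilon$. Then it fails along a sequence of pairs $(R,N)$ in which both entries tend to infinity. By (a) and Proposition \ref{prp:lower}, a subsequence of the blow-ups converges to a stationary system with $\langle U\rangle\le c_{s,d}$. There is $\varepsilon'>0$ such that, for each fixed ball in $\RR^d$, the event that $\tilde U_N\ge\varepsilon'dz$ on this ball eventually has probability at least $\varepsilon'$. This event is closed. Therefore the translation invariant event
\[
\mathcal E:=\{U\ge\varepsilon'dz\text{ on }\RR^d\}
\]
has probability at least $\varepsilon'$. Since $\int J_0\phi=0$, the pair $(\mu,\,U-\varepsilon'\mathbf 1_{\mathcal E}\,dz)$ is again a stationary system. Its intensity is less than $c_{s,d}$, which is a contradiction.
\end{proof}

In the next statement $\Gamma$ is the hexagonal lattice of covolume one, and $Z_\Gamma(s)$ is the analytic continuation of $\sum_{w\in\Gamma\setminus\{0\}}|w|^{-s}$. We use Baernstein's theorem \cite{Bae} that the heat kernel of $\RR^2/\Gamma$ with pole at $0$ is, at all times, smallest at the centres $\pm p$ of the lattice triangles. Identifying $\RR^2$ with $\CC$, we have
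\begin{equation}\label{eq:hex}
\Gamma\cup(\Gamma+p)\cup(\Gamma-p)=(i\sqrt3)^{-1}\Gamma .
\end{equation}

\begin{corollary}
\begin{abc}
\item For $0<s<1$ we have $c_{s,1}=-2(2^s-1)\zeta(s)$, where $\zeta$ is the Riemann zeta function. Thus Theorem \ref{thm:general} is explicit on closed curves.
\item For $0<s<2$ we have $c_{s,2}\le-\frac12(3^{s/2}-1)Z_\Gamma(s)$.
\end{abc}
\end{corollary}
\begin{proof}
(a) The function $\zeta_\ZZ$ is even, and it is convex on $(0,1)$. By Theorem \ref{thm:HKS}, equidistant nodes are extremal on the one-dimensional torus of Example \ref{ex:kernels}. So $c_{s,1}=-\zeta_\ZZ(1/2)=-2(2^s-1)\zeta(s)$.

(b) The function $\zeta_\Gamma$ is an integral over time, with a positive weight, of the heat kernel minus its mean. Hence its minimum is $\zeta_\Gamma(p)$. By \eqref{eq:hex}, $Z_\Gamma(s)+2\zeta_\Gamma(p)=3^{s/2}Z_\Gamma(s)$. Now apply Lemma \ref{lem:c}.
\end{proof}

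\section{The logarithmic kernel: Chebyshev polynomials on the sphere}\label{sec:log}

For the logarithmic kernel the cost $(\tau N)^{s/d}$ of the reserved nodes becomes a constant, and the preceding proof fails. On $S^2$ we can add polynomials instead. Sums of peak polynomials are a classical tool, see \cite{RW}; a related planar extremal problem was studied by Hedenmalm \cite{Hed}. In this section $C$ and $c$ are absolute positive constants.

Let $\omega$ be the normalized area measure on $S^2$, and use the stereographic coordinate $\xi$. For a polynomial $P$ of degree at most $N$, put $|P|_N:=|P(\xi)|(1+|\xi|^2)^{-N/2}$. The nonzero functions $|P|_N$ are exactly the positive multiples of the products $\prod_{j=1}^N|x-y_j|$. In particular, their class is rotation invariant. Since $\int\log|x-y|\,d\omega(x)=\log(2/\sqrt e)$, we have
\[
T_N(\sqrt e/2)^N=e^{-b_N},\qquad b_N:=\max\Bigl\{\int\log|P|_N\,d\omega:\ |P|_N\le1\text{ on }S^2\Bigr\}.
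\]
For an entire function $f$ put $|f|_*:=|f(z)|e^{-\pi|z|^2/2}$. Let $Q_R$ be the square of side $R$ centred at $0$, and define
\[
b(R):=\sup\Bigl\{R^{-2}\int_{Q_R}\log|f|_*:\ |f|_*\le1\text{ on }\CC\Bigr\},\qquad b:=\inf_{R>0}b(R).
\]

\begin{lemma}\label{lem:hexlog}
We have $b\ge-\frac14\log3$.
\end{lemma}
\begin{proof}
Let $v$ be the $\Gamma$-periodic function of mean zero with $\Delta v=2\pi(\sum_{w\in\Gamma}\delta_w-1)$. Each translate of $v-\max v$ has the form $\log|f|_*$ with $f$ entire. Averaging over the translates gives $b(R)\ge-\max v$. By Baernstein's theorem, $\max v=v(p)$. By \eqref{eq:hex},
\[
v(z)+v(z+p)+v(z-p)=v(i\sqrt3\,z).
\]
Letting $z\to0$ yields $2v(p)=\log\sqrt3$.
\end{proof}

\begin{prp}\label{prp:log}
We have $b_N\to b$.
\end{prp}
\begin{proof}
We use the coordinate $z=\sqrt{N/\pi}\,\xi$. In it $(1+|\xi|^2)^{-N/2}\to e^{-\pi|z|^2/2}$, and $N\omega$ tends to the Lebesgue measure, locally uniformly.

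Take an extremal polynomial for $b_N$. After a suitable rotation, the $\omega$-mean of $\log|P|_N$ over $Q_R$ is at least $b_N$. Montel's theorem and Fatou's lemma give $\limsup b_N\le b(R)$ for every $R$.

For the converse, let $a$ be large and let $R>6a$. Choose $f$ with $|f|_*\le1$ and $R^{-2}\int_{Q_R}\log|f|_*\ge b-1/a$. Let $0\le\chi\le1$ have Lipschitz constant $1/a$, vanish outside $Q_{R-2a}$ and equal one on $Q_{R-4a}$. Put
\[
\tilde f(z):=\int\chi(w)f(w)e^{-\pi|w|^2/2}\,E_w(z)\,dw,\qquad E_w(z):=e^{\pi z\bar w-\pi|w|^2/2}.
\]
With $\chi$ replaced by $1$, this integral reproduces $f$. Also $|E_w|_*(z)=e^{-\pi|z-w|^2/2}$. Hence
\begin{equation}\label{eq:loc}
|\tilde f|_*\le1+C/a\quad\text{on }\CC,\qquad|\tilde f-f|_*\le Ce^{-a^2}\quad\text{on }Q_{R-6a}.
\end{equation}

In the definition of $\tilde f$ replace $E_w$ by
\[
E_{N,w}(z):=(1+\pi z\bar w/N)^N(1+\pi|w|^2/N)^{-N/2}.
\]
This gives polynomials $f_N$ of degree at most $N$, and $|f_N|_N\to|\tilde f|_*$ uniformly on $Q_R$. At spherical distance $\varphi$ from $w$ we have $|E_{N,w}|_N=\cos^N(\varphi/2)\le e^{-N\varphi^2/8}$.

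The diameter of $Q_R$ on the sphere tends to zero, and its shape tends to that of a square. So there are disjoint rotated copies of it that cover $S^2$ up to measure $o(1)$. Let $f_{N,i}$ be the corresponding rotations of $f_N$. At any point, the copies that do not contain this point contribute at most $Ce^{-ca^2}$ to $\sum_i|f_{N,i}|_N$.

Further, let $u_j$ be rotations of $E_{N,0}$ that peak at the points of a maximal $N^{-1/2}$-separated set. Then $\sum_j|u_j|_N\le C$ and $\max_j|u_j|_N\ge1/2$ everywhere. With independent phases $\epsilon_i,\epsilon_j'$, uniformly distributed on the unit circle, put
\[
P:=\sum_i\epsilon_if_{N,i}+\frac1a\sum_j\epsilon'_ju_j .
\]
For large $N$ we have $|P|_N\le1+C/a$ on $S^2$. By Jensen's formula, $\EE\log|\epsilon u+u'|\ge\log|u|$ for complex $u,u'$ and a uniform phase $\epsilon$. Therefore, at each point,
\[
\EE\log|P|_N\ge\log\max\Bigl\{\max_i|f_{N,i}|_N,\ \frac1{2a}\Bigr\}.
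\]
By \eqref{eq:loc}, on $Q_{R-6a}$ we have $|f|_*\le(1+Cae^{-a^2})\max\{|\tilde f|_*,1/(2a)\}$. On the rest of each copy, and on the uncovered part of the sphere, we use the bound $1/(2a)$. Since $\log|f|_*\le0$, integration and normalization of $P$ give
\[
\liminf_{N\to\infty}b_N\ge b-\frac Ca-\frac{Ca\log(2a)}R .
\]
Let $R\to\infty$ and then $a\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
By Proposition \ref{prp:log} the limit exists and equals $C_0=e^{-b}$. By Lemma \ref{lem:hexlog}, $C_0\le3^{1/4}$.

For the lower bound, let $P$ be extremal for $b_N$, with zeros $y_1,\dots,y_N\in S^2$, and put $H:=-\log|P|_N\ge0$. On the unit sphere, $\Delta H=N/2-2\pi\sum_j\delta_{y_j}$. Let $\varphi(x)$ be the spherical distance from $x$ to the nearest zero, and let $\psi:=-N\log\cos(\varphi/2)$. This is a minimum of functions whose Laplacian is at most $N/2$, so $\Delta\psi\le N/2$. Moreover, $\psi$ is smooth near the zeros and vanishes at them. Green's formula gives
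\[
\frac N2\int H\ge\int H\,\Delta\psi=\int\psi\,\Delta H=\frac N2\int\psi .
\]
Hence $-b_N\ge\int\psi\,d\omega\ge\frac N8\int\varphi^2\,d\omega$. By Fejes T\'oth's moment theorem, in the asymptotic form for surfaces proved in \cite{Gru}, every set of at most $N$ points on $S^2$ satisfies
\[
\int\varphi^2\,d\omega\ge(1-o(1))\frac5{18\sqrt3}\cdot\frac{4\pi}N .
\]
Thus $-b\ge5\pi/(36\sqrt3)$.
\end{proof}

The linear polarization constant $c_N(\CC^2)$ is the least number $c$ such that $\sup_{\|v\|=1}\prod_{j=1}^N|\langle v,v_j\rangle|\ge1/c$ for all unit vectors $v_1,\dots,v_N\in\CC^2$. Under the Hopf map, $|\langle v,v_j\rangle|$ is half the chordal distance from the image of $v$ to the antipode of the image of $v_j$. So $c_N(\CC^2)=2^N/T_N$, as in \cite{AR}, and we obtain the following.

\begin{corollary}
As $N\to\infty$, we have $c_N(\CC^2)\sim C_0^{-1}e^{N/2}$.
\end{corollary}

\end{document}
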